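\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\NN}{\mathbb Z_{\ge0}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\tR}{\widetilde R}
\newcommand{\xx}{\mathbf x}
\newcommand{\bk}{\mathbf k}
\newcommand{\bM}{\mathbf M}
\newcommand{\Cop}{\mathsf C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\arm}{arm}
\DeclareMathOperator{\leg}{leg}
\DeclareMathOperator{\dinv}{dinv}
\DeclareMathOperator{\vdim}{vdim}
\DeclareMathOperator{\ord}{ord}
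\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\Nest}{Nest}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ad}{ad}

\title[Rogers--Ramanujan identities and chains of modules]
{Rogers--Ramanujan identities and chains of modules on plane curve singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Huang, Lau, and Ono proved that the polynomial $N_{a,b;N}(q,t)$ of Huang, Jiang, and Oblomkov, at $t=1$, is $(q;q)_N$ times a generating function for cylindric partitions. We show that their identity is the Euler characteristic of a point count. Over a field $\kk$ with $t$ elements, chains of $\kk[[T^a,T^b]]$-submodules satisfy
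\[
 \sum_{\kk[[T]]\supseteq M_1\supseteq\cdots\supseteq M_N}
 q^{\sum_j\dim\kk[[T]]/M_j}=\frac{N_{a,b;N}(q,t)}{(q;q)_N},
\]
and the cylindric partitions are the torus-fixed chains. This is one case of a duality, which we prove for every unibranch plane curve singularity in every characteristic. A single polynomial counts both chains of length $N$ in rank one and submodules in rank $N$, with the size of the field and the counting variable exchanged. We deduce that the groupoid volume of finite modules over any such singularity is a limit of generating functions of Euler characteristics. We also obtain an explicit statistic on cylindric partitions for the variable $t$. The proof writes the chain count as a Whittaker average and evaluates it with the compositional rational shuffle theorem.
\end{abstract}
\maketitle

\section{Introduction}

Put $(z;q)_n:=\prod_{j=0}^{n-1}(1-zq^j)$ and $(q)_n:=(q;q)_n$. The Rogers--Ramanujan identities evaluate the series
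\begin{equation}\label{eq:RR}
 \sum_{n\ge0}\frac{t^nq^{n^2}}{(q)_n}
\end{equation}
as an infinite product at $t=1$ and at $t=q$. In this paper $t$ will instead be the number of elements of a finite field. We show that \eqref{eq:RR} and its higher rank analogues then count chains of modules on a singular curve.

\subsection{The HJO polynomial}
Let $1<a<b$ be coprime, and put $d:=a+b$. Let $G$ be the set of gaps of the semigroup $\langle a,b\rangle$, with largest element $f$. Huang, Jiang, and Oblomkov (HJO) \cite{HJO} define
\[
 N_{a,b;N}(q,t):=\sum_{\mathbf n}q^{Q(\mathbf n)}t^{\sum_gn_g}\frac{(q)_N}{(q)_{N-n_f}}
 \prod_{g\in G}\frac{(q)_{n_g-n_{g-d}}}{(q)_{n_g-n_{g-a}}(q)_{n_g-n_{g-b}}}.
\]
The sum runs over $\mathbf n\in\{0,\dots,N\}^G$ with $n_g\le n_h$ whenever $h-g\in\langle a,b\rangle$. Here $n_j=0$ off $G$, and
\[
 Q(\mathbf n):=\sum_{g,h\in G}\bigl(\mathbf 1_{0\le h-g<a}-\mathbf 1_{b\le h-g<d}\bigr)n_gn_h .
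\]

Throughout, $\kk$ is a field with $t$ elements and $\tR:=\kk[[T]]$. A \emph{branch} is a subring $R=\kk[[x,y]]\subseteq\tR$, with $x,y\in T\tR$ nonzero, such that $\delta:=\dim\tR/R$ is finite. We attach to it the two series
\begin{equation}\label{eq:series}
 \mathscr Q_N(q):=\sum_{M\subseteq\tR^N}q^{\dim\tR^N/M},\qquad
 \mathscr C_N(q):=\sum_{\tR\supseteq M_1\supseteq\cdots\supseteq M_N}q^{\sum_j\dim\tR/M_j}.
\end{equation}
Both sums are over $R$-submodules of finite colength. They count points of Quot schemes in rank $N$ and of nested Quot schemes in rank one. For $R=\kk[[T^a,T^b]]$, HJO prove \cite[Theorem~1.2]{HJO} that
\begin{equation}\label{eq:HJO}
 \mathscr Q_N(q)=\frac{t^{N^2\delta}q^{N\delta}}{(q;t)_N}\,N_{a,b;N}(t^{-1},q^{-1}).
\end{equation}

A \emph{balanced cylindric partition} is a finitely supported function $\lambda:\NN\to\NN$ with $\lambda_g\ge\lambda_{g+a}$ and $\lambda_g\ge\lambda_{g+b}$. Its rows, in the usual description, are its restrictions to the residue classes modulo $a$. Put $|\lambda|:=\sum_g\lambda_g$. Huang, Lau, and Ono (HLO) \cite[Theorem~1.1]{HLO} prove that
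\begin{equation}\label{eq:HLO}
 \sum_{\max\lambda\le N}q^{|\lambda|}=\frac{N_{a,b;N}(q,1)}{(q)_N}.
\end{equation}
Letting $N\to\infty$ gives the Rogers--Ramanujan type product conjectured by HJO.

The proof of \eqref{eq:HLO} shows that both sides solve one $q$-difference equation, which is available only at $t=1$. It leaves three questions. Why should cylindric partitions know about modules over $X^a=Y^b$? What does $t$ record on the cylindric side? What replaces cylindric partitions for a singularity with no torus action? Our results answer these questions.

\begin{theorem}\label{thm:torus}
For $R=\kk[[T^a,T^b]]$, every finite field $\kk$, and every $N\ge1$, we have
\[
 \mathscr C_N(q)=\frac{N_{a,b;N}(q,t)}{(q)_N}.
\]
\end{theorem}

The chains fixed by rescaling $T$ are those spanned by monomials. They correspond to the cylindric partitions in \eqref{eq:HLO} by $\lambda_g=\#\{j:T^g\notin M_j\}$. Hence \eqref{eq:HLO} is the Euler characteristic specialization of Theorem~\ref{thm:torus}.

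The size of the field enters the first argument in \eqref{eq:HJO} and the second in Theorem~\ref{thm:torus}. Our main result is that this exchange occurs for every branch. Section~\ref{sec:branch} attaches to a branch a finite list of coprime pairs, called its \emph{type}, which records a resolution by weighted blow-ups.

\begin{theorem}\label{thm:main}
For every branch $R$ and every $N\ge1$, there is a polynomial $N_{R;N}$ in two variables with integer coefficients, depending only on $N$ and the type of $R$, such that
\begin{align}
 \mathscr C_N(q)&=\frac{N_{R;N}(q,t)}{(q)_N},\label{eq:mainC}\\
 \mathscr Q_N(q)&=\frac{t^{N^2\delta}q^{N\delta}}{(q;t)_N}\,N_{R;N}(t^{-1},q^{-1}).\label{eq:mainQ}
\end{align}
It is given explicitly by \eqref{eq:NR}.
\end{theorem}

Let $R_{\mathbb C}$ be a complex branch of the same type as $R$. Let $\Nest_N^m$ be the projective scheme of chains over $R_{\mathbb C}$, as in \eqref{eq:series}, of total colength $m$. Its Euler characteristic takes over the role of the number of cylindric partitions.

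\begin{corollary}\label{cor:mass}
We have $\sum_m\chi(\Nest_N^m)q^m=N_{R;N}(q,1)/(q)_N$. Moreover, if $H$ runs over the isomorphism classes of finite $R$-modules, then in $(0,\infty]$ we have
\[
 \sum_H\frac1{|\Aut H|}=\lim_{N\to\infty}\sum_{m\ge0}\chi(\Nest_N^m)\,t^{-m}.
\]
\end{corollary}

For $X^a=Y^b$ the point count can also be distributed over the fixed points. Given $\lambda$ with $\max\lambda\le N$, put
\begin{equation}\label{eq:Delta}
 \Delta_j:=\{g\in\NN:\lambda_g\le N-j\}+(j-1)d\quad(1\le j\le N),\qquad
 \nu(g):=\#\{j:g\in\Delta_j\},
\end{equation}
and define
\[
 \vdim(\lambda):=\sum_{g\in\ZZ}\sum_{s=1}^{a-1}\bigl(\nu(g)-\nu(g-b)\bigr)\bigl(\nu(g)-\nu(g+s)\bigr).
\]

\begin{theorem}\label{thm:stat}
For indeterminates $q,t$ and every $N\ge1$, we have
\[
 \sum_{\max\lambda\le N}q^{|\lambda|}t^{\vdim(\lambda)}=\frac{N_{a,b;N}(q,t)}{(q)_N}.
\]
\end{theorem}

We do not treat reducible germs or chains of ideals of $R$. Nor do we evaluate the limit in Corollary~\ref{cor:mass} as a product for a general branch.

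\subsection{The cusp and the Rogers--Ramanujan series}
Let $R=\kk[[T^2,T^3]]$. The submodules of $\tR$ of finite colength are the $T^k\tR$, of colength $k$, and the free modules $T^k(1+\alpha T)R$ with $\alpha\in\kk$, of colength $k+1$. The submodules of $\tR$ and of $R$ therefore have the generating functions $(1+tq)/(1-q)$ and $(1+tq^2)/(1-q)$. Choosing $M_1$ and then $M_2$ gives
\[
 \mathscr C_2(q)=\frac1{1-q^2}\cdot\frac{1+tq}{1-q}+\frac{tq^2}{1-q^2}\cdot\frac{1+tq^2}{1-q}
 =\frac{1+(q+q^2)t+q^4t^2}{(q)_2}.
\]
The numerator is $N_{2,3;2}(q,t)$. By Theorem~\ref{thm:torus}, the limit of $(q)_N\mathscr C_N(q)$ is the series \eqref{eq:RR}.

\subsection{Organization of the proof}
Section~\ref{sec:inputs} states the two results on symmetric functions that we use. Section~\ref{sec:step} shows that one weighted blow-up acts on flag counts by a slope operator. Section~\ref{sec:branch} iterates this to obtain a linear functional $\Phi$, and $\mathscr Q_N$ is essentially its value on $h_N[\xx/(1-t^{-1})]$. The central step is Section~\ref{sec:whittaker}. There we average over extensions of $N$ rank one modules against an additive character. Only chains survive, and so $\mathscr C_N$ is essentially the value of $\Phi$ on $h_N[\xx/(1-q)]$. The symmetry of $\Phi$ in its two parameters gives the main theorems in Section~\ref{sec:conclusion}. Section~\ref{sec:stat} proves Theorem~\ref{thm:stat}, and Section~\ref{sec:example} gives an example.

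Several ingredients come from earlier work. The cell count in Section~\ref{sec:step} follows the method of Goresky--Kottwitz--MacPherson \cite{GKM}. Its relation to dinv in the coprime case is due to Gorsky--Mazin \cite{GM} and Hikita \cite{Hikita}. Kivinen--Tsai \cite{KTs} compute orbital integrals, without the colength variable, by composing slope operators along the Puiseux pairs. Kivinen--Trinh \cite{KTr} study Quot series refined by flags. Formulas of the kind \eqref{eq:mainQ} were predicted by Cherednik--Philipp \cite{CP}. Maulik \cite{Maulik} related Euler characteristics of stable pairs on thickened plane curves to colored HOMFLY polynomials. The character sum in Section~\ref{sec:whittaker} is modelled on Gelfand--Graev representations and Whittaker functions.

\section{Slope operators and invariant flags}\label{sec:inputs}

We fix conventions for the shuffle theorem and for counts of invariant flags. Let $\Lambda_N$ be the space of symmetric functions of degree $N$ in $\xx=(\xx_1,\xx_2,\dots)$. We use the involution $\omega$, the Hall inner product, and the transformed Hall--Littlewood functions $Q'_\mu(\xx;t)=\sum_\kappa K_{\kappa\mu}(t)s_\kappa$ of \cite{Macdonald}. For a partition $\mu$ of $N$ with $r$ parts, put
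\[
 \Cop_\mu(v):=(-v)^{r-N}Q'_\mu(\xx;v^{-1}).
\]
These functions form a basis over $\ZZ[v^{\pm1}]$. By \cite[Lemma~5.2]{HLO}, we have
\begin{equation}\label{eq:seed}
 \Cop_{1^N}(v)=v^{-\binom N2}(v)_N\,h_N[\xx/(1-v)].
\end{equation}

\subsection{The shuffle input}
In this section and the next, $a,b$ are arbitrary coprime positive integers. The \emph{rank} of a lattice point $(x,y)$ is $ay-bx$, and its perturbed rank is
\[
 \rho(x,y):=ay-bx+\epsilon y,\qquad \epsilon:=1/(2bN).
\]
Let $\mathcal D_{aN,bN}$ be the set of north--east paths from $(0,0)$ to $(aN,bN)$ weakly above the diagonal. A path $P$ is determined by its \emph{feet} $(x_y,y)$, $0\le y<bN$, which are the starting points of its north steps. Put $\area(P):=\sum_y(\lfloor ay/b\rfloor-x_y)$. The largest area is
\begin{equation}\label{eq:deltaN}
 \delta_{a,b}(N):=\sum_{\xi=1}^{aN}\bigl(bN-\lceil b\xi/a\rceil\bigr)=\tfrac12\bigl(abN^2-(a+b-1)N\bigr).
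\end{equation}
The diagram above $P$ has $x_y$ boxes in row $y$. The arm of a box counts the boxes to its right, and its leg counts those below it. Let $\dinv(P)$ be the number of boxes with
\[
 b\cdot\arm\le a(\leg+1),\qquad a\cdot\leg<b(\arm+1).
\]
A \emph{labelling} $\ell$ assigns positive integers $\ell_y$ to the feet, weakly increasing up each column. Put $\xx^\ell:=\prod_y\xx_{\ell_y}$ and
\[
 \dinv(P,\ell):=\dinv(P)-\#\{(y,y'):0<\rho(x_{y'},y')-\rho(x_y,y)<a+\epsilon,\ \ell_y>\ell_{y'}\}.
\]
We say that $P$ \emph{has returns} $\mu$ if it meets the diagonal exactly at the points $(ak_i,bk_i)$, where $k_i:=\mu_1+\dots+\mu_i$ and $0\le i\le r$.

\begin{theorem}[Bergeron--Garsia--Leven--Xin \cite{BGLX}, Mellit \cite{Mellit}]\label{thm:shuffle}
There is a $\mathbb Q(v,u)$-linear map $\Theta_{a,b}^{v,u}:\Lambda_N\to\Lambda_{bN}$ whose matrix in the Schur bases is invariant under $v\leftrightarrow u$, and which satisfies
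\[
 \omega\,\Theta_{a,b}^{v,u}\bigl(\Cop_\mu(v)\bigr)=\sum_{P\text{ has returns }\mu}\ \sum_\ell v^{\dinv(P,\ell)}u^{\area(P)}\xx^\ell .
\]
\end{theorem}

In the notation of \cite[Sections~4--5]{HLO}, this map is $h\mapsto(-1)^{N(b+1)}\Theta_{a,b}(h)1$. Its symmetry is visible in its definition \cite[Section~5.5]{HLO}. To pass from our labellings to parking functions, number equal labels in increasing order of $\rho$. This gives the complements of the inverse descent sets, which accounts for $\omega$. The theorem shows that the matrix entries lie in $\ZZ[v^{\pm1},u]$, so all specializations below are defined.

\subsection{Generating subspaces}
For a finite module $H$ over a $\kk$-algebra, put
\[
 \Fl(H):=\sum_{H=H^0\supseteq H^1\supseteq\cdots}\ \prod_{i\ge1}\xx_i^{\dim H^{i-1}/H^i},
\]
summed over chains of submodules that reach zero. Suppose that $H=\kk^N$ is the module defined by an operator $C$. A subspace $W$ is \emph{generating} if $\sum_jC^jW=H$. It then defines a partition $\mu=\mu(W)$ of $N$, whose conjugate satisfies
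\[
 \mu_1'+\dots+\mu_j'=\dim(W+CW+\dots+C^{j-1}W).
\]
The following is Ram's expansion of $\Fl(H)$ in the $q$-Whittaker functions $\omega Q'_\mu$, written in our normalization.

\begin{theorem}[Ram \cite{Ram}]\label{thm:ram}
We have
\[
 \omega\Fl(H)=\sum_{W\text{ generating}}t^{-\sum_ii(\mu_i(W)-1)}\,\Cop_{\mu(W)}(t^{-1}),
\]
where $i$ runs over the parts of $\mu(W)$.
\end{theorem}

We also need Brunovsk\'y's normal form \cite{Brunovsky}, which holds over any field. If $W$ is generating with $\mu(W)=\mu$, then there are a basis $w_1,\dots,w_r$ of $W$ and an operator $C_0$ such that
\begin{equation}\label{eq:brunovsky}
 (C-C_0)H\subseteq W,\qquad C_0^{\mu_i}w_i=0,\qquad \{C_0^jw_i:j<\mu_i\}\text{ is a basis of }H.
\end{equation}

\section{One weighted blow-up}\label{sec:step}

We now count the submodules that generate a given module after one weighted blow-up. A \emph{lattice of rank} $n$ over $\kk[[X,Y]]$ is a module $L$ that is free of rank $n$ over $\kk[[X]]$. We abbreviate $\Fl(L/XL)$ to $\Fl(L)$. A \emph{coordinate change} is an isomorphism of power series rings in two variables that preserves the ideal of the first variable. It preserves lattices, ranks, and $\Fl$.

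A \emph{toric substitution of type} $(a,b)$ is a map $\kk[[X,Y]]\to\kk[[X_1,Y_1]]$ of the form
\begin{equation}\label{eq:toric}
 X=X_1^bC^{b'},\qquad Y=X_1^aC^{a'},\qquad C=\gamma+Y_1,
\end{equation}
with $\gamma\in\kk^\times$ and $a'b-ab'=1$. Thus $C=Y^bX^{-a}$ and $X_1=X^{a'}Y^{-b'}$, and the Jacobian is a unit times $X_1^{a+b-1}$. A lattice $L$ of rank $N$ over $\kk[[X_1,Y_1]]$ has rank $bN$ over $\kk[[X,Y]]$. A $\kk[[X,Y]]$-submodule $M\subseteq L$ of finite colength is \emph{generating} if $\kk[[X_1,Y_1]]M=L$.

\begin{proposition}\label{prop:step}
We have
\[
 \sum_{M\text{ generating}}q^{\dim L/M}\Fl(M)=t^{\delta_{a,b}(N)}\,\omega\,\Theta_{a,b}^{1/t,q}\bigl(\omega\Fl(L)\bigr).
\]
Every generating submodule has colength at most $\delta_{a,b}(N)$. This bound is attained if $L$ is cyclic.
\end{proposition}

\subsection{Lifting graded flags}
Let $V$ be a finite-dimensional $\kk((X))$-space with a completed grading by a discrete subgroup of $\mathbb R$, in which $X$ has positive degree. A \emph{flag} is a decreasing chain of $\kk[[X]]$-lattices $M^0\supseteq M^1\supseteq\cdots$ in $V$ that ends at $XM^0$. Taking terms of lowest degree gives its associated graded flag. Put $\fg:=\End_{\kk((X))}V$. For a graded flag $E^\bullet$, let $\fp\subseteq\fg$ be the algebra that preserves it.

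The flags with associated graded $E^\bullet$ form a single orbit of $1+\fg_{>0}$. To see this, lift a homogeneous basis of $E^0$ adapted to $E^\bullet$.

\begin{lemma}\label{lem:lift}
Let $Y_0\in\fp$ be homogeneous of degree $\alpha>0$, and let $Y\in Y_0+\fg_{>\alpha}$. Suppose that $E^0$ lies in nonnegative degrees, and that its homogeneous elements of degree at most $\alpha$ generate $V$ over $\kk((X))[Y_0]$. Then the number of $Y$-stable flags with associated graded $E^\bullet$ is $t^D$, where
\[
 D=\sum_{0<s\le\alpha}\dim(\fg/\fp)_s .
\]
\end{lemma}
\begin{proof}
Choose a graded complement $\mathfrak r$ to $\fp$. Every flag in the orbit is $(1+A)E^\bullet$ for a unique $A=\sum_{s>0}A_s\in\mathfrak r$. It is $Y$-stable exactly when $(1+A)^{-1}Y(1+A)\in\fp$. In degree $s+\alpha$, this prescribes $[Y_0,A_s]$ modulo $\fp$ in terms of the earlier components of $A$. It therefore suffices to show that
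\[
 \ad Y_0:(\fg/\fp)_s\longrightarrow(\fg/\fp)_{s+\alpha}
\]
is surjective for $s>0$. These spaces vanish for large $s$, so the dimensions of the kernels then add up to $D$.

Every functional on $\fg_{s+\alpha}$ has the form $B\mapsto\tr(ZB)$ with $Z\in\fg_{-s-\alpha}$. Suppose that it kills $\fp_{s+\alpha}$ and $[Y_0,\fg_s]$. Since $\fp\supseteq X\End(E^0)$, the first condition gives $ZE^0\subseteq E^0$. The second gives $[Z,Y_0]=0$. Now $Z$ sends the given generators to elements of $E^0$ of negative degree, which vanish. Hence $Z=0$.
\end{proof}

\subsection{A monomial model}
For a partition $\mu$ of $N$, let $V^\mu$ have as topological basis the points $(x,y)$ with $x\in\ZZ$ and $0\le y<bN$. Let $X$ send $(x,y)$ to $(x-1,y)$. Let $Y$ send it to $(x,y+1)$, or to zero if $y+1\in\{bk_1,\dots,bk_r\}$.

Let $L^\mu$ be the span of the points of nonnegative rank, and $H$ the span of those of rank zero. We regard $H$ also as a quotient of $L^\mu$. The operator $C_0=Y^bX^{-a}$ on $H$ has Jordan chains of lengths $\mu_i$, starting at $w_i:=(ak_{i-1},bk_{i-1})$. Put
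\[
 g_\mu:=\sum_Mq^{\dim L^\mu/M}\Fl(M),
\]
summed over the submodules of $L^\mu$ of finite colength whose image in $H$ is $\langle w_1,\dots,w_r\rangle$.

\begin{lemma}\label{lem:model}
We have
\[
 t^{\sum_ii(\mu_i-1)}g_\mu=\sum_{P\text{ has returns }\mu}\ \sum_\ell t^{\delta_{a,b}(N)-\dinv(P,\ell)}q^{\area(P)}\xx^\ell .
\]
\end{lemma}
\begin{proof}
Grade $V^\mu$ by $\rho$. We count in two ways the $Y$-stable flags in $L^\mu$ for which the image $W$ of $M^0$ in $H$ has leading terms $w_1,\dots,w_r$.

Such a subspace $W$ has a unique basis
\[
 w_i'\in w_i+\langle C_0^jw_{i'}:i'\ge i,\ j\ge1\rangle,
\]
so there are $t^{\sum_ii(\mu_i-1)}$ choices for it. Since $\mu$ is a partition, $C_0^{\mu_i}w_i'=0$. Thus $w_i\mapsto w_i'$ extends to an automorphism of $(H,C_0)$, and hence of $L^\mu$. Every $W$ contributes $g_\mu$, which gives the left side.

Next we sort the flags by their associated graded flags. Distinct points have distinct degrees, so $E^0$ is spanned by the points with $x\le x_y$, for certain integers $x_y$. Our conditions say that the $(x_y,y)$ are the feet of a path $P$ with returns $\mu$. The colength of $E^0$ is $\area(P)$. The flag is given by a labelling $\ell$, where $E^i$ is spanned by $XE^0$ and the feet with $\ell_y>i$. Lemma~\ref{lem:lift} applies with $\alpha=a+\epsilon$, because the $w_i$ have degree less than one. It remains to show that $D=\delta_{a,b}(N)-\dinv(P,\ell)$.

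The space $\fg/\fp$ has a basis of elementary maps. Each sends one foot either to a foot with a smaller label or to a point outside $E^0$. A map of the first kind cannot have degree $a+\epsilon$, since labels increase up columns. So this kind contributes $\dinv(P)-\dinv(P,\ell)$ to $D$.

A map of the second kind sends $(x_y,y)$ to $(x_y+\xi,y+\eta)$, where
\begin{equation}\label{eq:outside}
 0\le y+\eta<bN,\qquad x_{y+\eta}<x_y+\xi .
\end{equation}
Its degree lies in $(0,a+\epsilon]$ exactly when
\[
 \eta=\lceil b\xi/a\rceil\quad(\xi\ge1),\qquad \eta=1-\lceil b|\xi|/a\rceil\quad(\xi\le0).
\]
For $\xi\ge1$, the first condition in \eqref{eq:outside} holds for $\delta_{a,b}(N)$ pairs $(y,\xi)$, by \eqref{eq:deltaN}. The second fails exactly when row $y+\eta$ has a box with arm $\xi-1$ and leg less than $\eta$. A box with arm $\xi-1$ lies in a row of index at least $\eta$, because $P$ stays above the diagonal. The failures therefore correspond to all boxes with $a\cdot\leg<b(\arm+1)$.

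The value $\xi=0$ contributes nothing. For $\xi<0$, condition \eqref{eq:outside} says in the same way that row $y$ has a box with arm $|\xi|$ and leg less than $-\eta$. These are the boxes with $a(\leg+1)<b\cdot\arm$, and they are among the boxes of the previous paragraph. Hence the second kind contributes $\delta_{a,b}(N)-\dinv(P)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Split the filtration of $V:=L[X^{-1}]$ by the $X_1^gL$ into pieces $V_g$ with $XV_g=V_{g+b}$. The leading part $Y_0$ of $Y$ is bijective of degree $a$, and $Y_0^bX^{-a}$ acts as $C$ on $V_0=L/X_1L$. By Nakayama's lemma, $M$ is generating exactly when its image $W\subseteq V_0$ is generating for $C$. Fix such a $W$, put $\mu=\mu(W)$, and choose $C_0$ as in \eqref{eq:brunovsky}.

Each $V_g$ is $X^{-x}Y_0^yV_0$ for a unique point $(x,y)$ of rank $g$ with $0\le y<b$. Let $Y_0'$ agree with $Y_0$ on the pieces with $y<b-1$, and put
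\[
 Y_0'\bigl(X^{-x}Y_0^{b-1}w\bigr):=X^{a-x}C_0w\qquad(w\in V_0).
\]
Then $(V,X,Y_0')$ is the model $V^\mu$, graded by rank, and $W=\langle w_1,\dots,w_r\rangle$. If $(x,b-1)$ has nonnegative rank, then $x<a$. Thus $Y_0-Y_0'$ maps $L$ into $X\kk[[X]]W$. It follows that a graded flag in $L$ with $E^0\cap V_0=W$ is stable under $Y_0$ exactly when it is stable under $Y_0'$.

Lemma~\ref{lem:lift} applies to both $Y$ and $Y_0'$, and $D$ depends only on the graded flag. So the submodules with image $W$ contribute $g_\mu$. By Lemma~\ref{lem:model} and Theorem~\ref{thm:shuffle},
\[
 g_\mu=t^{\delta_{a,b}(N)-\sum_ii(\mu_i-1)}\,\omega\,\Theta_{a,b}^{1/t,q}\bigl(\Cop_\mu(t^{-1})\bigr).
\]
Summing over $W$ with Theorem~\ref{thm:ram} proves the formula.

The colengths that occur are the areas in Lemma~\ref{lem:model}. If $L$ is cyclic, then $\mu=(N)$ occurs, and with it the path of largest area.
\end{proof}

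\section{The polynomial of a branch}\label{sec:branch}

We iterate Proposition~\ref{prop:step} along a resolution of $R=\kk[[x,y]]$. A \emph{tower} for $R$ is a map $\kk[[X,Y]]\to\kk[[T,S]]$ that is a composite of toric substitutions and coordinate changes, and that sends $(X,Y)$ to $(x,y)$ modulo $S$.

\subsection{Two towers}
Start with $(x_0,y_0):=(x,y)$. If $\ord x_{i-1}>1$, then $y_{i-1}\ne0$, since $\delta$ is finite. Write $\ord y_{i-1}/\ord x_{i-1}=a_i/b_i$ in lowest terms. Solving \eqref{eq:toric}, with $\gamma$ the constant term of $y_{i-1}^{b_i}x_{i-1}^{-a_i}$, gives $x_i,y_i\in T\tR$.

The ring $\kk[[x_i,y_i]]$ contains one of the ratios $(y_{i-1}/x_{i-1})^{\pm1}$. It is therefore larger than $\kk[[x_{i-1},y_{i-1}]]$, unless that ring is already $\tR$. In the latter case $\ord y_{i-1}=1$, and so $\ord x_i=1$. Hence we reach $\ord x_r=1$ after finitely many steps. The list $(a_1,b_1),\dots,(a_r,b_r)$ is the \emph{type} of $R$. The coordinate change $(X_r,Y_r)\mapsto(x_r,y_r+S)$ completes it to a tower.

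Section~\ref{sec:whittaker} requires a tower of a particular shape. Since $\delta$ is finite, the derivatives $x'$ and $y'$ do not both vanish. We may assume that $x'\ne0$.

\begin{lemma}\label{lem:normal}
For all large $m$, the map $X\mapsto x$, $Y\mapsto y+T^mS$ is a tower.
\end{lemma}
\begin{proof}
Apply the formulas that produced the $x_i,y_i$ to $X_0=x$ and $Y_0=y+T^mS$. For large $m$, the results $X_i,Y_i$ lie in $\kk[[T,S]]$, and they agree with $x_i,y_i$ modulo $S$ times a high power of $T$. In particular, $X_r$ is a unit times $T$.

Write $y_r=h(x_r)$. The series $Y_r-h(X_r)$ vanishes at $S=0$. Its coefficient of $S$ is nonzero by the chain rule, because the Jacobian $x'T^m$ of $(X_0,Y_0)$ is nonzero. Increasing $m$ by one replaces $S$ by $TS$. For large $m$ we thus have $Y_r-h(X_r)=X_r^kS'$, where $k\ge1$ and $S'$ is a unit times $S$. The equation
\[
 Y_r-h(X_r)+X_r^k=X_r^k(1+S')
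\]
describes a coordinate change followed by a toric substitution of type $(k,1)$. Finally, $(X_r,S')$ and $(T,S)$ differ by a coordinate change.
\end{proof}

\subsection{Two evaluations of one functional}
Fix any tower, with toric substitutions of types $(a_1,b_1),\dots,(a_s,b_s)$. Put
\[
 g_i:=b_{i+1}\cdots b_s,\qquad e:=\sum_{i=1}^s(a_i+b_i-1)g_i .
\]
The Jacobian of the tower is a unit times $T^e$. For $h\in\Lambda_N$, define
\[
 \Phi^{v,u}(h):=\bigl\langle\Theta_{a_1,b_1}^{v,u}\cdots\Theta_{a_s,b_s}^{v,u}h,\ e_{Ng_0}\bigr\rangle .
\]
The Laurent polynomial attached to the tower is
\begin{equation}\label{eq:NR}
 N_{R;N}(v,w):=v^{-e\binom N2}w^{N\delta}\,\Phi^{v,1/w}\bigl(\Cop_{1^N}(v)\bigr).
\end{equation}
For a lattice $L$ over $\kk[[T,S]]$, let $\Gen(L):=\sum_Mq^{\dim L/M}$. The sum is over the $\kk[[X,Y]]$-submodules of finite colength that generate $L$ over $\kk[[T,S]]$. We again call these generating.

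\begin{lemma}\label{lem:gen}
We have $\delta=\sum_i\delta_{a_i,b_i}(g_i)$. If $L$ has rank $N$, and $B:=N^2\delta+e\binom N2$, then
\[
 \Gen(L)=t^B\,\Phi^{1/t,q}\bigl(\omega\Fl(L)\bigr),
\]
and every generating submodule has colength at most $B$.
\end{lemma}
\begin{proof}
Let $R_i$ be the image in $\tR$ of the $i$th ring of the tower. It is a cyclic lattice of rank $g_i$. Its generating $R_{i-1}$-submodules are those that contain a unit, so their largest colength is $\dim R_i/R_{i-1}$. Proposition~\ref{prop:step} gives the formula for $\delta$. By \eqref{eq:deltaN}, it implies $\sum_i\delta_{a_i,b_i}(Ng_i)=B$.

A generating submodule of $L$ determines the modules that it generates over the intermediate rings. Each of these is generating in the next. Apply Proposition~\ref{prop:step} at each step, and extract the coefficient of $\xx_1^{Ng_0}$.
\end{proof}

The first evaluation of $\Phi$ gives the Quot series. The second uses the symmetry of the slope operators.

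\begin{proposition}\label{prop:evaluations}
Equation \eqref{eq:mainQ} holds, and $N_{R;N}$ is independent of the tower and of the generators $x,y$. Moreover, we have
\begin{equation}\label{eq:second}
 t^B\,\Phi^{1/t,q}\bigl(h_N[\xx/(1-q)]\bigr)=t^{(e+2\delta)\binom N2}q^{(e+1)\binom N2}\frac{N_{R;N}(q,t)}{(q)_N}.
\end{equation}
\end{proposition}
\begin{proof}
Let $S$ act by zero on $\tR^N$. Each $R$-submodule $M$ of finite colength is generating in exactly one $\tR$-submodule, namely $L=\tR M$. These $L$ have the classical generating function $1/(q;t)_N$. By Theorem~\ref{thm:ram}, each has $\omega\Fl(L)=\Cop_{1^N}(t^{-1})$. Lemma~\ref{lem:gen} and \eqref{eq:NR} now give \eqref{eq:mainQ}. This formula holds over every finite extension of $\kk$, so it determines $N_{R;N}$.

Theorem~\ref{thm:shuffle} gives $\Phi^{1/t,q}=\Phi^{q,1/t}$. Substituting \eqref{eq:seed} with $v=q$, and then \eqref{eq:NR}, proves \eqref{eq:second}.
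\end{proof}

\section{Chains of modules as a Whittaker average}\label{sec:whittaker}

We show that the left side of \eqref{eq:second} counts chains. We use the tower of Lemma~\ref{lem:normal}, for which $e=m+\ord x'$. Fix a nontrivial additive character $\psi$ of $\kk$. The symbol $\mathbb E$ denotes the average over a compact group or coset.

Let $K:=\kk((T))$, and let $\mathbf e_1,\dots,\mathbf e_N$ be the standard basis of $K^N$. Let $\fn$ be the algebra of strictly lower triangular matrices over $K$. For $c\in\fn$, let $S$ act on $K^N$ by $c$, so that $Y$ acts by $Y_c:=y+T^mc$. Put
\[
 \theta(c):=\psi\Bigl(\Res\sum_{j<N}c_{j+1,j}\,\frac{dT}T\Bigr).
\]
This character is invariant under conjugation by $1+\fn$. For $\bk\in\ZZ^N$, put
\[
 L_\bk:=\bigoplus_jT^{k_j}\tR\,\mathbf e_j,\qquad \fn_\bk:=\{c\in\fn:cL_\bk\subseteq L_\bk\},\qquad|\bk|:=\sum_jk_j.
\]
For $c\in\fn_\bk$, we write $L_{\bk,c}$ for the resulting lattice over $\kk[[T,S]]$. We will evaluate the series
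\begin{equation}\label{eq:W}
 \mathscr W:=\sum_{\bk:\,k_1\ge0}q^{|\bk|}\ \mathbb E_{c\in\fn_\bk}\bigl[\theta(c)\Gen(L_{\bk,c})\bigr]
\end{equation}
in two ways.

\subsection{Averaging the flag count}
The next observation is used here and again in Section~\ref{sec:stat}.

\begin{lemma}\label{lem:orbit}
Let $\mathfrak a$ be a compact algebra of topologically nilpotent operators. Let $\mathfrak b$ be a compact additive group of operators, with a character $\vartheta$. Suppose that conjugation by $1+\mathfrak a$ preserves the coset $Y_0+\mathfrak b$ and the function $\vartheta(Y-Y_0)$ on it. Let $E$ be a flag whose stabilizing algebra $\fp$ is open and contains $Y_0$. Then
\[
 \mathbb E_{Y\in Y_0+\mathfrak b}\bigl[\vartheta(Y-Y_0)\,\#\{Y\text{-stable flags in }(1+\mathfrak a)E\}\bigr]
 =\frac{[\mathfrak a:\mathfrak a\cap\fp]}{[\mathfrak b:\mathfrak b\cap\fp]}
\]
if $\vartheta$ is trivial on $\mathfrak b\cap\fp$, and the average is zero otherwise.
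\end{lemma}
\begin{proof}
The orbit has $[\mathfrak a:\mathfrak a\cap\fp]$ members, and all contribute equally. The flag $E$ is $Y$-stable exactly when $Y-Y_0\in\mathfrak b\cap\fp$.
\end{proof}

\begin{proposition}\label{prop:W1}
We have $\mathscr W=t^B\,\Phi^{1/t,q}\bigl(h_N[\xx/(1-q)]\bigr)$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:gen}, it suffices to average $\theta(c)\Fl(L_{\bk,c})$. The second factor depends only on $c$ modulo $T\fn_\bk$. If $k_{j+1}<k_j$ for some $j$, then $\theta$ is nontrivial on $T\fn_\bk$, and the average vanishes.

Otherwise, $c$ induces a uniformly distributed strictly lower triangular matrix $\bar c$ on $L_\bk/TL_\bk$, and $\theta(c)=\psi(\sum_{j:\,k_j=k_{j+1}}\bar c_{j+1,j})$. By the Bruhat decomposition, each unitriangular orbit of flags contains exactly one coordinate flag. That flag is given by labels $\ell_1,\dots,\ell_N$ on the basis vectors, as in Lemma~\ref{lem:model}. The matrix unit in position $(j+1,j)$ preserves it exactly when $\ell_j\le\ell_{j+1}$. By Lemma~\ref{lem:orbit}, with $Y_0=0$ and $\mathfrak a=\mathfrak b$, the orbit contributes $\xx^\ell$ if
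\begin{equation}\label{eq:survive}
 0\le k_1\le\dots\le k_N,\qquad \ell_j>\ell_{j+1}\text{ whenever }k_j=k_{j+1},
\end{equation}
and zero otherwise. These data are the sets of $N$ distinct pairs $(k,\ell)$. The sum of their weights $q^{|\bk|}\xx^\ell$ is $e_N[\xx/(1-q)]$. Applying $\omega$ completes the proof.
\end{proof}

\subsection{Averaging over extensions}
Filter $K^N$ by the subspaces $\langle\mathbf e_j,\dots,\mathbf e_N\rangle$. A generating submodule of $L_{\bk,c}$ has graded pieces $M_1,\dots,M_N$, which are fractional ideals of $R$. For any tuple $\bM=(M_1,\dots,M_N)$ of nonzero fractional ideals, put
\[
 I(\bk,\bM):=\mathbb E_{c\in\fn_\bk}\bigl[\theta(c)\,\#\{M\subseteq L_{\bk,c}\text{ generating, with graded pieces }\bM\}\bigr].
\]
Let $\zeta:=T^{m+1}x'$, so that $\ord\zeta=e+1$. The following lemma is where the chains appear.

\begin{lemma}\label{lem:chain}
The sum $\sum_{\bk\in\ZZ^N}I(\bk,\bM)$ equals $t^{(e+2\delta)\binom N2}$ if $M_{j+1}\subseteq\zeta M_j$ for all $j<N$. Otherwise it is zero.
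\end{lemma}
\begin{proof}
Put $K_0:=\kk((x))$. Since $x'\ne0$, the extension $K=K_0(y)$ is separable. Hence $\End_{K_0}K=K\oplus\fs$, where $\fs$ is the image of $\ad y$. The space $\fs$ is stable under multiplication by $K$ on either side.

Let $F$ be the minimal polynomial of $y$ over $K_0$. The determinant of $\ad y$ on $\fs$ is the norm of $F'(y)$. The conductor of the Gorenstein ring $R$ is $T^{2\delta}\tR$, so the conductor--different formula \cite[III, \S6]{Serre} gives $\ord F'(y)=2\delta+\ord x'$. Consequently the bijection
\begin{equation}\label{eq:jacobian}
 \fs\oplus K\longrightarrow\End_{K_0}K,\qquad(s,c)\longmapsto[y,s]+T^mc,
\end{equation}
multiplies volumes by $t^{-e-2\delta}$.

Let $\fu$ be the algebra of strictly lower triangular matrices with entries in $\End_{K_0}K$. Then $\fu=\fn\oplus\fs_N$, where the matrices in $\fs_N$ have entries in $\fs$. Choose Haar measures on the summands, and transport them to the groups $1+\fn$ and $1+\fu$. Every $p\in1+\fu$ is uniquely $g(1+s)$ with $g\in1+\fn$ and $s\in\fs_N$, and $dp=dg\,ds$.

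Put $M_*:=\bigoplus_jM_j\mathbf e_j$, and let $\fu_*\subseteq\fu$ be the algebra preserving it. The $\kk[[x]]$-lattices with graded pieces $\bM$ are the $pM_*$, for $p\in(1+\fu)/(1+\fu_*)$. Such a lattice is $Y_c$-stable exactly when $(p,c)$ belongs to
\[
 \Omega:=\{(p,c)\in(1+\fu)\times\fn:\ p^{-1}Y_cp-y\in\fu_*\}.
\]
Define $w(p,c):=1/\vol(\fn_\bk)$ if $(p,c)\in\Omega$ and $\tR[c]\,pM_*=L_\bk$ for some $\bk$. Put $w(p,c):=0$ otherwise. Directly from the definitions,
\begin{equation}\label{eq:unfold1}
 \int w(p,c)\theta(c)\,dp\,dc=\vol(\fu_*)\sum_\bk I(\bk,\bM).
\end{equation}

Every $\tR$-lattice in $K^N$ is carried to exactly one $L_\bk$ by the group $1+\fn$, and the elements doing so form a coset of $1+\fn_\bk$. Therefore $\int w(gp,gcg^{-1})\,dg=\mathbf 1_\Omega(p,c)$. Conjugation preserves both $dc$ and $\theta$, so the left side of \eqref{eq:unfold1} equals
\begin{equation}\label{eq:unfold2}
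 \int_{\fs_N\times\fn}\mathbf 1_\Omega(1+s,c)\,\theta(c)\,ds\,dc.
\end{equation}

We substitute $\xi:=(1+s)^{-1}Y_c(1+s)-y$. The entry $\xi_{ij}$ is $[y,s_{ij}]+T^mc_{ij}$ plus a function of the entries of $s$ and $c$ that are closer to the diagonal. By \eqref{eq:jacobian}, the substitution is a bijection onto $\fu$, and $ds\,dc=t^{(e+2\delta)\binom N2}d\xi$. The domain becomes the compact set $\fu_*$. In particular, the preceding integrals converge absolutely.

We have $\xi_{j+1,j}=[y,s_{j+1,j}]+T^mc_{j+1,j}$, and $\tr(\zeta^{-1}[y,s_{j+1,j}])=0$. Since residues commute with the trace from $K$ to $K_0$, it follows that
\[
 \Res\,\tr(\zeta^{-1}\xi_{j+1,j})\,dx=\Res\,c_{j+1,j}\frac{dT}T.
\]
Thus $\theta$ becomes a character of $\fu_*$. The entry $\xi_{j+1,j}$ ranges over $\Hom_{\kk[[x]]}(M_j,M_{j+1})$. The annihilator of this lattice under the residue of the trace is $\Hom_{\kk[[x]]}(M_{j+1},M_j)$. So the character is trivial exactly when $\zeta^{-1}M_{j+1}\subseteq M_j$ for every $j$. In that case \eqref{eq:unfold2} equals $t^{(e+2\delta)\binom N2}\vol(\fu_*)$, and otherwise it vanishes.
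\end{proof}

\begin{proposition}\label{prop:W2}
We have $\mathscr W=t^{(e+2\delta)\binom N2}q^{(e+1)\binom N2}\,\mathscr C_N(q)$.
\end{proposition}
\begin{proof}
For a fractional ideal $M$, put $[M]:=\dim\tR/(M\cap\tR)-\dim M/(M\cap\tR)$. A submodule of $L_\bk$ with graded pieces $\bM$ has colength $\sum_j[M_j]-|\bk|$. Hence
\[
 \mathscr W=\sum_{\bk:\,k_1\ge0}\ \sum_\bM q^{\sum_j[M_j]}I(\bk,\bM).
\]

We first check that the sums can be interchanged. By Lemma~\ref{lem:gen}, each generating submodule contains $x^BL_\bk$. So the set of generating submodules depends only on $c$ modulo $x^{B+1}\fn_\bk$. Thus $I(\bk,\bM)$ vanishes unless $\theta$ is trivial on that subgroup, which forces $k_{j+1}>k_j-(B+1)\ord x$. Together with $k_1\ge0$ and the bound on the colength, this leaves finitely many nonzero terms for each power of $q$.

If $I(\bk,\bM)\ne0$, then $\tR M_1=T^{k_1}\tR$, because $c$ acts by zero on the first graded piece. We may therefore replace the condition $k_1\ge0$ by $M_1\subseteq\tR$, and sum over all $\bk$ by Lemma~\ref{lem:chain}. The surviving tuples are given by $M_j=\zeta^{j-1}M_j'$ with $\tR\supseteq M_1'\supseteq\dots\supseteq M_N'$. For these, $[M_j]=[M_j']+(j-1)(e+1)$.
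\end{proof}

\section{The duality and its consequences}\label{sec:conclusion}

We compare the two evaluations of $\mathscr W$, and then pass to Euler characteristics.

\begin{proof}[Proof of Theorems~\ref{thm:torus} and~\ref{thm:main}]
Propositions~\ref{prop:W1} and~\ref{prop:W2}, together with \eqref{eq:second}, give \eqref{eq:mainC}. Proposition~\ref{prop:evaluations} gives \eqref{eq:mainQ}. It also allows us to compute \eqref{eq:NR} from the first tower of Section~\ref{sec:branch}, so $N_{R;N}$ depends only on $N$ and the type.

We know that $N_{R;N}$ is a Laurent polynomial with integer coefficients. By \eqref{eq:mainC} for the extensions of $\kk$, we have $N_{R;N}(q,t^k)\in\ZZ[[q]]$ for every $k\ge1$. Hence no negative power of either variable occurs.

For $R=\kk[[T^a,T^b]]$, comparing \eqref{eq:mainQ} with \eqref{eq:HJO} over these extensions shows that $N_{R;N}=N_{a,b;N}$. This proves Theorem~\ref{thm:torus}.
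\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mass}]
The scheme $\Nest_N^m$ and the type of $R_{\mathbb C}$ depend on finitely many coefficients of its parametrization. We may therefore take that parametrization to be polynomial. Spread it out over a finitely generated subring of $\mathbb C$ in which the leading coefficients met in Section~\ref{sec:branch} are units. Every specialization to a finite field is then a branch of the same type. By \eqref{eq:mainC}, the scheme has a polynomial point count. Katz's theorem \cite{Katz} identifies the value of this polynomial at $1$ with the Euler characteristic. This proves the first assertion.

For the second, we use the identity
\begin{equation}\label{eq:finitemass}
 \sum_H\frac{|\operatorname{Surj}(R^N,H)|}{|H|^N\,|\Aut H|}=\sum_{M'\subseteq R^N}t^{-N\dim R^N/M'}=\frac{N_{R;N}(t^{-1},1)}{(t^{-1})_N}.
\end{equation}
The first equality sorts surjections by their kernels. The second follows from \eqref{eq:mainQ} by an argument of Huang--Jiang \cite{HJ} (see also \cite[Theorem~1.3]{HJO}). We include a proof.

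Let $\mathcal E$ be the set of $R$-submodules $M$ with $\tR M=\tR^N$. By Lemma~\ref{lem:gen}, we have $|\mathcal E|=t^{N^2\delta}N_{R;N}(t^{-1},1)$. Normalize additive Haar measure by $\vol\tR=1$. Every $M'$ is $gM$ for a pair $(g,M)\in\mathrm{GL}_N(K)\times\mathcal E$, which is unique up to $\mathrm{GL}_N(\tR)$. The coset $g\,\mathrm{GL}_N(\tR)$ has additive volume $|\det g|^N(t^{-1})_N$. So the middle sum in \eqref{eq:finitemass} equals
\[
 \frac1{(t^{-1})_N}\sum_{M\in\mathcal E}\Bigl(\frac{\vol M}{\vol R^N}\Bigr)^N\vol\{g\in\Mat_N(K):gM\subseteq R^N\}.
\]
The last volume is $(\vol M^\vee)^N$, where $M^\vee=\Hom_R(M,R)$. Since $R$ is Gorenstein, $\vol M\cdot\vol M^\vee=(\vol R^N)^2$. Each summand is therefore $t^{-N^2\delta}$, which proves \eqref{eq:finitemass}.

Finally, $|\operatorname{Surj}(R^N,H)|/|H|^N$ increases to $1$ with $N$. Monotone convergence completes the proof.
\end{proof}

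\section{A statistic on cylindric partitions}\label{sec:stat}

We now average over a larger family of operators. This makes each cylindric partition contribute a single power of $t$.

\begin{proof}[Proof of Theorem~\ref{thm:stat}]
It suffices to prove the identity when $t=|\kk|$ is prime to $b$. On $V=K^N$, put $X:=T^b$ and $Y_0:=T^a$, and give $T^g\mathbf e_j$ the degree $Ng+j$. As before, let $\fg:=\End_{\kk((X))}V$. We have a graded decomposition $\fg=\fz\oplus\fs'$. Here $\fz=\Mat_N(K)$ is the kernel of $\ad Y_0$, and $\fs'$ is its image.

Define a character of $\fg_{>Na}$ by
\[
 \vartheta(A):=\psi\Bigl(\frac1b\sum_{j<N}\sum_{g=0}^{b-1}[T^{g+a}\mathbf e_{j+1}]\,A(T^g\mathbf e_j)\Bigr).
\]
It depends only on the component of degree $Na+1$, and it is trivial on $[Y_0,\fg_1]$. So $\vartheta(Y-Y_0)$ is invariant under conjugation by $1+\fg_{>0}$. We evaluate
\[
 \mathscr A:=\mathbb E_{Y\in Y_0+\fg_{>Na}}\Bigl[\vartheta(Y-Y_0)\sum_Mq^{\dim\tR^N/M}\Bigr]
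\]
in two ways. Here $M$ runs over the $Y$-stable $\kk[[X]]$-lattices in $\tR^N$.

First, each $Y$ is uniquely $(1+s)^{-1}T^a(1+c)(1+s)$ with $s\in\fs'_{>0}$ and $c\in\fz_{>0}$. This parametrization is triangular in the degree, so it preserves the uniform measures. We may thus average over $Y=T^a(1+c)$ alone, with the character $\psi(\sum_jc_{j+1,j}(0))$. Since $b\in\kk^\times$, the map $X=T^b$, $Y=T^a(1+S)$ is a tower with one step of type $(a,b)$. It has $e=d-1$ and $e+2\delta=ab$.

Sort the $M$ by the lattices $L=\tR[c]M$ and apply Lemma~\ref{lem:gen}. We must then average $\sum_Lq^{\dim\tR^N/L}\Fl(L)$ against the character. The orbits of $1+\fz_{>0}$ on flags of $\tR$-lattices in $\tR^N$ are indexed by pairs $(\bk,\ell)$ with all $k_j\ge0$. By Lemma~\ref{lem:orbit}, exactly the orbits satisfying \eqref{eq:survive} contribute, each with coefficient one. The average is again $e_N[\xx/(1-q)]$, and \eqref{eq:second} gives
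\begin{equation}\label{eq:A1}
 \mathscr A=t^{ab\binom N2}q^{d\binom N2}\frac{N_{a,b;N}(q,t)}{(q)_N}.
\end{equation}

Second, apply Lemma~\ref{lem:orbit} to the orbits of $1+\fg_{>0}$ on the lattices $M$. Each orbit contains one graded lattice. It is spanned by the $T^g\mathbf e_j$ with $g\in\Delta_j$, for cofinite sets $\Delta_j\subseteq\NN$ that are stable under adding $b$. The orbit can contain a $Y$-stable lattice only if the $\Delta_j$ are also stable under adding $a$.

Call the $b$ elements of $\Delta_j\setminus(\Delta_j+b)$ the feet of $\Delta_j$. The character $\vartheta$ is trivial on the stabilizer exactly when $g+a\notin\Delta_{j+1}$ for every $j<N$ and every foot $g$ of $\Delta_j$. This says that $\Delta_{j+1}\subseteq\Delta_j+d$. The surviving tuples are therefore those of \eqref{eq:Delta}, and their colength is $|\lambda|+d\binom N2$.

Such an orbit has coefficient $t^D$, where $D=\sum_{0<s\le Na}\dim(\fg/\fp)_s$. Thus $D$ counts the pairs consisting of a foot $g$ of some $\Delta_j$ and an integer $g'$ outside some $\Delta_i$, with $0<N(g'-g)+i-j\le Na$. Fix the foot $g$, and note that $\nu(g)=j$. The value $g'=g$ contributes $N-j$ indices $i$, and $g'=g+a$ contributes none. Each value in between contributes $N-\nu(g')$. Summing over the feet gives
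\[
 D=\sum_{j=1}^N\ \sum_{g\text{ a foot of }\Delta_j}\Bigl(a(N-j)+\sum_{s=1}^{a-1}\bigl(\nu(g)-\nu(g+s)\bigr)\Bigr)=ab\binom N2+\vdim(\lambda).
\]
Comparison with \eqref{eq:A1} proves the theorem.
\end{proof}

\section{A branch with no torus action}\label{sec:example}

We illustrate Theorem~\ref{thm:main} for $R=\kk[[T^4,T^6+T^7]]$ in odd characteristic. The first step has type $(3,2)$, and it gives $x_1=T^2/(1+T)$ and $y_1=2T+T^2$. The second has type $(1,2)$. Thus $\delta=8$ and $e=10$, and \eqref{eq:mainC} becomes
\[
 (q)_N\,\mathscr C_N(q)=q^{-10\binom N2}t^{8N}\bigl\langle\Theta_{3,2}^{q,1/t}\Theta_{1,2}^{q,1/t}\Cop_{1^N}(q),\ e_{4N}\bigr\rangle .
\]
For $N=1$ we have $\Theta_{1,2}e_1=e_2=\Cop_{(2)}+\Cop_{(1,1)}$. Theorem~\ref{thm:shuffle} then gives
\[
 N_{R;1}(q,t)=\sum_{P\in\mathcal D_{6,4}}q^{\dinv(P)}t^{8-\area(P)}.
\]
There are $23$ such paths. This agrees with Piontkowski's value \cite{Piontkowski} for the Euler number of the compactified Jacobian of this branch.

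\end{document}
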